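\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\lat}{\mathrm{lat}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\title{The Stretch--Length Tradeoff in Geometric Networks:\\ Scaling Limit and Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a stationary configuration of cities in $\Reals^d$, one per unit volume, and let $\Psi(s)$ be the least length per unit volume of a network with stretch at most $s$. Aldous and Lando asked whether $\Psi(s)$ obeys a power law as $s\downarrow1$, with an exponent insensitive to the model. We prove the sharp asymptotics $\Psi(s)\sim c\,(s-1)^{-(d^2-1)/(2d)}$ for wide classes of configurations, with or without Steiner points, and we show that even the constant is universal. It takes one value for the Poisson process and all rapidly decorrelating processes, and one value for all lattices. With Steiner points, arbitrarily small noise gives every ergodic process of finite variance the Poisson value. The constants are the values of a limiting optimization problem in space-time. Without Steiner points we find the Poisson constant asymptotically as $d\to\infty$, and prove that the lattice constant is then strictly larger. The lattice case settles T\'oth's problem on minimum weight spanners of the integer grid, in every dimension.
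\end{abstract}

\section{Introduction}
A road network linking a set of cities has {\em stretch} at most $s$ if any two cities $p,q$ are joined by a route of length at most $s|p-q|$. How much road does this require when $s$ is close to $1$? We use the terminology of Aldous and Lando \cite{AL}. A {\em Steiner network} is any finite union of line segments, so junctions may be placed anywhere. In a {\em graph network} each road is a segment between two cities, and a driver changes roads only at their ends. A superscript $\bullet\in\{\St,\gr\}$ indicates the kind of network. We omit it when an argument covers both.

Fix $d\ge2$. Call a point process $\xi$ on $\Reals^d$ {\em standard} if it is simple, stationary and ergodic, has intensity $1$, and has finite variance on bounded sets. A lattice always has covolume $1$, and is made into a standard process by a uniform random shift. Let $\psi^\bullet(\mathbf z,s)$ be the infimum of the lengths of networks with stretch at most $s$ on a finite configuration $\mathbf z$. With $Q_L=[0,L]^d$, put
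\[
\overline\Psi{}^\bullet_\xi(s)=\limsup_{L\to\infty}L^{-d}\,\Ex\psi^\bullet(\xi\cap Q_L,s),
\]
and define $\underline\Psi^\bullet_\xi(s)$ using $\liminf$. An assertion about $\Psi^\bullet_\xi$ means that assertion for both functions. For the planar Poisson process and Steiner networks, both equal the function $\Psi^{\rm ave}$ of \cite[section 2]{AL}.

The question raised in \cite{AL} is whether $\Psi(s)\asymp(s-1)^{-\alpha}$ for an exponent $\alpha$ determined by the dimension alone. In statistical physics such exponents are expected to be universal, while the constants in front of them usually depend on the model. Here the constants turn out to be universal too.

Call a standard process {\em rapidly decorrelating} if it has truncated correlation functions (factorial cumulant densities) $u_k$ such that, for all $k\ge2$ and all $j$,
\begin{equation}\label{decor}
|u_k(x_1,\dots,x_k)|\le C_{k,j}\,(1+\mathrm{diam}\{x_1,\dots,x_k\})^{-j}.
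\end{equation}
Examples are the Poisson process, the Ginibre process and the zeros of the planar Gaussian entire function \cite{BYY}. Throughout the paper
\[
\alpha=\frac{d^2-1}{2d}.
\]

\begin{Theorem}\label{T1}
There are constants $c^\St_\Poi,c^\gr_\Poi,c^\St_\lat,c^\gr_\lat\in(0,\infty)$, depending only on $d$, such that the following hold as $s\downarrow1$.

(a) If $\xi$ is rapidly decorrelating, or is a lattice whose points have been given i.i.d.\ nondegenerate Gaussian displacements, then for both kinds of network
\[
\Psi^\bullet_\xi(s)\sim c^\bullet_\Poi\,(s-1)^{-\alpha}.
\]

(b) For Steiner networks the same holds whenever $\xi$ is obtained from a standard process by i.i.d.\ displacements having a density.

(c) If $\xi$ is any lattice, then for both kinds of network
\[
\Psi^\bullet_\xi(s)\sim c^\bullet_\lat\,(s-1)^{-\alpha}.
\]
\end{Theorem}

In particular $(s-1)^{3/4}\Psi^{\rm ave}(s)$ converges to a positive finite limit. The next result shows that the Poisson and lattice classes cannot in general be merged. Write $\kappa_d$ for the volume of the unit ball, and
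\[
c^*_d=2^{(d^2+1)/(2d)}\,\kappa_d^{-1/d}\,\Gamma(1+1/d).
\]

\begin{Theorem}\label{T2}
For every $d$ we have $c^\gr_\Poi\ge c^*_d$. As $d\to\infty$,
\[
c^\gr_\Poi=(1+o(1))\,c^*_d,\qquad c^\gr_\lat\ge(2-o(1))\,c^*_d .
\]
\end{Theorem}

So in high dimension, Gaussian noise of any positive variance removes at least about half of the road that a graph network on a lattice needs as $s\downarrow1$.

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{sec-limit} defines the limit problem and states a general convergence theorem, Theorem \ref{T3}, which identifies the constants.
\item Sections \ref{sec-lower} and \ref{sec-upper} prove the matching lower and upper bounds.
\item Sections \ref{sec-disorder} and \ref{sec-lattice} check its hypotheses for disordered configurations and for lattices, which gives Theorem \ref{T1}.
\item Section \ref{sec-const} proves Theorem \ref{T2}.
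\item Section \ref{sec-conj}, which is independent of the rest, disproves the conjecture of \cite{AL} that the square lattice network is optimal for its stretch.
\end{itemize}

\subsection{What was known before?}
Aldous and Lando \cite{AL} placed $\Psi^{\rm ave}(1+\eps)$ between orders $\eps^{-3/8}$ and $\eps^{-3/4}$. Later work has concentrated on the worst case. Le and Solomon \cite{LS} showed that the worst ratio of the length of an optimal graph network to that of the minimum spanning tree is $\eps^{-d}$, up to a logarithm. Bhore and T\'oth \cite{BT} showed that for planar Steiner networks it has order $\eps^{-1}$.

T\'oth \cite{Toth} proved that the worst-case normalized length of graph networks has order $\eps^{-2\alpha}$, so Theorem \ref{T1} has no extension to that case. For graph networks on the planar integer grid he obtained bounds of orders $\eps^{-3/4}$ and $\eps^{-1}\log(1/\eps)$, and he left both this gap and higher dimensions open. Theorem \ref{T1}(c) answers both questions.

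All those results concern orders of magnitude, and in the Poisson model the order of magnitude is within reach of their methods. Our subject is the limit itself. We know of no earlier sharp asymptotics for this problem.

Several ingredients are borrowed. That a short route is mostly parallel to its chord is the basis of the lower bounds in \cite{BT}. Lemma \ref{L-free} adapts the freeways and access roads of \cite{AL}, with layers of junctions in the spirit of \cite{LS}. The empty ellipse criterion of section \ref{sec-const} appears in \cite{Toth}. The rescaling in section \ref{sec-limit} is the one used by Marklof and Str\"ombergsson \cite{MS} for the Boltzmann--Grad limit of the Lorentz gas, where periodic and Poisson configurations also behave differently.

\subsection{What is not settled here?}
We do not evaluate the constants in any fixed dimension. We do not prove that the two classes have different constants in the plane, or for Steiner networks. Nor do we obtain a sharp constant for the worst-case function of \cite{AL}, in which the configuration may change with $s$.

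\section{The limit problem}\label{sec-limit}
Write $s=1+\eps$, and set
\[
\theta=\eps^{1/2},\qquad \ell=\theta^{-(d-1)/d},\qquad\mbox{so that}\qquad \eps^{-\alpha}=\ell\,\theta^{1-d}=\ell^{d+1}.
\]
A route from $p$ to $q$ with stretch $1+\eps$ stays within distance $\theta|p-q|$ of the segment $pq$. This neighborhood has volume of order $1$ when $|p-q|=\ell$. We therefore apply the volume-preserving map
\[
A_\eps(x_1,x')=\Big(\frac{x_1}{\ell},\frac{x'}{\ell\theta}\Big),\qquad x_1\in\Reals,\ x'\in\Reals^{d-1}.
\]
A {\em frame} is a map $A_\eps U$ with $U$ a rotation. Put
\[
\xi_\eps=A_\eps U\xi,\qquad U\mbox{ uniform on $SO(d)$ and independent of $\xi$}.
\]
The space of unoriented directions has total measure $\omega_d=d\kappa_d/2$. The letters $C,c$ denote positive constants that do not depend on $\eps$ or $L$. We always let $L\to\infty$ before $\eps\to0$.

\subsection{Trips in space-time}
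In a frame we write points as $(t,y)$ and call $t$ {\em time}. A pair $p=(t,y)$, $q=(t',y')$ with $t<t'$ has {\em duration} $T=t'-t$, {\em velocity} $v=(y'-y)/T$ and {\em speed} $|v|$. A {\em trip} from $p$ to $q$ is an absolutely continuous $\gamma:[t,t']\to\Reals^{d-1}$ with these endpoints such that
\begin{equation}\label{trip}
\int_t^{t'}|\dot\gamma-v|^2\le2T .
\end{equation}
Before rescaling, the graph of $\gamma$ has length $\ell\int\varphi(\dot\gamma)$, where $\varphi(u)=(1+\eps|u|^2)^{1/2}$. The Hessian of $\varphi$ is at most $\eps I$, so
\begin{equation}\label{hess}
\int\varphi(\dot\gamma)\le T\varphi(v)+\frac\eps2\int|\dot\gamma-v|^2 .
\end{equation}
Hence a trip corresponds to a route with stretch at most $1+\eps$.

The {\em Steiner cost} of a finite family of trips $(\gamma_i)$ is $\int\#\{\gamma_i(t)\}\,dt$, where we count the distinct positions of the trips under way at time $t$. In the graph version each trip must be polygonal with its vertices at cities, and the cost is the total duration of the distinct segments used.

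A {\em cell} $\CC$ consists of a box $B=[0,a]\times[0,b]^{d-1}$ and a cube of velocities $[-K/2,K/2]^{d-1}$. Its size is $|\CC|=a(bK)^{d-1}$. For a locally finite configuration $\eta$, let $\Pi_\CC(\eta)$ be the set of pairs of cities in $B$ whose velocity lies in the cube. Let $F^\bullet_\CC(\eta)$ be the infimum of the costs of families containing a trip for each such pair. Trips may leave $B$. Finally, let $\CC_m$ be the cell with
\[
a=m,\qquad K=m^{d+2},\qquad b=m^{d+3}.
\]

For graph networks we need to know that very long roads are not essential.
\begin{quote}
{\bf Condition (G).} For each $\delta>0$ there is $R$ such that, for all small $\eps$, the configuration $\xi\cap Q_L$ has a graph network with stretch at most $1+\eps$ whose roads longer than $R\ell$ have mean total length at most $\delta\eps^{-\alpha}L^d+o(L^d)$.
\end{quote}

\begin{Theorem}\label{T3}
Let $\xi$ be standard. Suppose that, as $\eps\to0$, $\xi_\eps$ converges in distribution to a point process $\xi_0$ whose second factorial moment measure is Lebesgue measure. For graph networks suppose also that (G) holds. Then
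\[
\lim_{\eps\to0}\eps^\alpha\,\Psi^\bullet_\xi(1+\eps)=\omega_d\lim_{m\to\infty}\frac{\Ex F^\bullet_{\CC_m}(\xi_0)}{|\CC_m|},
\]
where both limits exist and lie in $(0,\infty)$.
\end{Theorem}

The right side depends on $\xi$ only through $\xi_0$, and this is the source of the universality. We assume the hypotheses of Theorem \ref{T3} until the end of section \ref{sec-upper}.

\subsection{Convergence within one cell}
Let $\mu$ be the reduced second factorial moment measure of $\xi$, so that $\Ex\sum_{p\ne q}f(p,q-p)=\iint f(x,z)\,dx\,\mu(dz)$. By the mean ergodic theorem, the number of cities in a ball of radius $r$, divided by $\kappa_dr^d$, tends to $1$ in $L^2$. Multiplying by $\xi(Q_1)$ and taking expectations shows that
\begin{equation}\label{mu}
\mu\{|z|\le r\}\sim\kappa_dr^d\qquad\mbox{as }r\to\infty.
\end{equation}

For $\lambda\ge1$, let $\ell F^{\eps,\lambda}_\CC(\eta)$ be the infimum of the lengths of networks, on the cities $A_\eps^{-1}\eta$, that give stretch at most $1+\lambda\eps$ to the pairs corresponding to $\Pi_\CC(\eta)$. Other pairs need not be connected.

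\begin{Lemma}\label{L-cell}
For each cell, as $\eps\to0$ we have $\Ex|\Pi_\CC(\xi_\eps)|\to\Ex|\Pi_\CC(\xi_0)|\le a^d|\CC|$. For each $\lambda>1$,
\[
\limsup_{\eps\to0}\Ex F^{\eps,\lambda}_\CC(\xi_\eps)\le\Ex F_\CC(\xi_0)\le\liminf_{\eps\to0}\Ex F^{\eps,1}_\CC(\xi_\eps).
\]
\end{Lemma}

\pf{Proof.}
The reduced measure of $\xi_\eps$ is the image under $A_\eps$ of the rotational average of $\mu$. By (\ref{mu}), the mass it gives to the vectors with duration in $(0,T]$ and velocity in a box $D$ is
\[
(1+o(1))\,\kappa_d(\ell T)^d\,\frac{\theta^{d-1}|D|}{2\omega_d}\ \longrightarrow\ \frac{T^d|D|}{d}.
\]
This is the Lebesgue measure of that set of vectors. Integrating the continuous function $z\mapsto|B\cap(B-z)|$ over the vectors with velocity in the cube proves the first assertion.

Now take a sequence $\eps\to0$, and a coupling in which $\xi_\eps\to\xi_0$ almost surely. The limit is stationary. Almost surely it is simple, its cities have distinct times, none lies on $\partial B$, and no pair has velocity on the boundary of the cube. So $\Pi_\CC(\xi_\eps)$ is eventually in bijection with $\Pi_\CC(\xi_0)$, with converging endpoints. By Scheff\'e's lemma $|\Pi_\CC(\xi_\eps)|$ is uniformly integrable. Direct roads show that $F_\CC^{\eps,\lambda}\le2a|\Pi_\CC|$ for small $\eps$. It is therefore enough to prove the two inequalities almost surely, without the expectations.

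\smallskip
{\em The left inequality.} Take a family of trips for $\Pi_\CC(\xi_0)$. In the Steiner case we first make it polygonal. Interpolate all trips linearly on a common time grid, consisting of a uniformly shifted grid of mesh $\delta$ together with the times of the endpoints. By Jensen's inequality (\ref{trip}) is preserved. The number of distinct segments above time $t$ is at most $\#\{\gamma_i(t)\}$, unless two trips agree at $t$ but not at both neighboring grid times. The mean measure of the set of such $t$ tends to $0$ with $\delta$, by $L^1$-continuity of translation applied to the indicator of the set where the two trips agree. So the increase in cost can be made arbitrarily small.

In either case we now have a finite graph whose edges have positive durations. Move those vertices which are cities of $\xi_0$ to the corresponding cities of $\xi_\eps$. For small $\eps$, (\ref{trip}) holds with $2\lambda T$ on the right, so the stretch is at most $1+\lambda\eps$ by (\ref{hess}). The length of each road, divided by $\ell$, tends to its original duration.

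\smallskip
{\em The right inequality.} Take networks that attain $F^{\eps,1}_\CC(\xi_\eps)$ up to $o(1)$, along a subsequence realizing the lower limit. Consider the route for one pair, and let $T,v$ be the limiting duration and velocity. For any points taken in order along the route, the triangle inequality gives
\begin{equation}\label{energy}
\sum\eps^{-1}\Big(\sqrt{(\Delta t)^2+\eps|\Delta y|^2}-\Delta t\Big)\le T+\tfrac12T|v|^2+o(1).
\end{equation}
Each term is nonnegative. As $\eps\to0$ it tends to $|\Delta y|^2/(2\Delta t)$ if $\Delta t>0$, and to infinity if $\Delta t<0$.

In the graph case the routes, which we take to be simple, stay in a bounded part of the frame. Along a further subsequence each route therefore visits a converging list of cities. By (\ref{energy}) the limiting times increase, and the limiting polygon satisfies $\int|\dot\gamma|^2\le2T+T|v|^2$, which is (\ref{trip}). The length of a road is at least $\ell$ times its duration, so the inequality follows.

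In the Steiner case let $\gamma_\eps(t)$ be the position at which the route first reaches time $t$. By (\ref{energy}), $|\gamma_\eps(t')-\gamma_\eps(t)|^2\le C(|t'-t|+\eps)$, and the same bound applies to the endpoints of the route. By the Arzel\`a--Ascoli argument, a subsequence converges to a continuous $\gamma$ with the correct endpoints. By (\ref{energy}) again, $\sum|\Delta\gamma|^2/\Delta t\le2T+T|v|^2$ for every partition. Hence $\gamma$ is absolutely continuous and is a trip. Do this for all pairs $i$ at once. The length of the network is at least $\ell\int\#\{\gamma_{\eps,i}(t)\}\,dt$. The number of distinct points in a finite list is lower semicontinuous, so Fatou's lemma completes the proof. \qed

\section{Lower bounds from a randomly placed cell}\label{sec-lower}
One road may serve pairs of cities in quite different directions. The next argument shows that such sharing saves a negligible amount.

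\begin{Proposition}\label{P-lower}
For every cell $\CC$ and every $J\ge1$,
\[
\liminf_{\eps\to0}\eps^\alpha\,\underline\Psi_\xi(1+\eps)\ge\omega_d\,\frac{\Ex F_\CC(\xi_0)-6a^{d+1}J^{-2}|\CC|}{a\,(b+4a)^{d-1}(K+4J)^{d-1}} .
\]
\end{Proposition}

\pf{Proof.}
Let $\NN$ have stretch at most $1+\eps$ on $\xi\cap Q_L$, and fix a shortest route for each pair $p,q$. Let $\phi$ be the angle between the direction of travel and $q-p$. The integral of $1-\cos\phi$ along the route equals its length minus $|p-q|$. So the {\em steep} part of the route, where $\phi>J\theta$, has length at most
\begin{equation}\label{steep}
\frac{\eps|p-q|}{1-\cos J\theta}\le3J^{-2}|p-q|
\end{equation}
for small $\eps$.

View the configuration through the map $g(z)=A_\eps U(z-x)$, and suppose $g^{-1}B\subset Q_L$. A pair in $\Pi_\CC(g\xi)$ comes from cities at distance at most $2a\ell$. The image of its route therefore lies in the box $B^+$ obtained by extending $B$ by $2a\theta$ at both ends in time, and by $2a$ at both ends in every other coordinate. The parts that are not steep have velocities in $[-K/2-2J,K/2+2J]^{d-1}$. Let $\NN_g$ be the part of $\NN$ whose image lies in $B^+$ and has such a velocity. The union of the routes for $\Pi_\CC(g\xi)$ is a competitor for $F^{\eps,1}_\CC$. Paying separately for every steep part, we get from (\ref{steep})
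\begin{equation}\label{onecell}
\ell F^{\eps,1}_\CC(g\xi)\le\len(\NN_g)+6a\ell J^{-2}|\Pi_\CC(g\xi)| .
\end{equation}
By Fubini's theorem,
\[
\iint\len(\NN_g)\,dx\,dU=(1+o(1))\,\len(\NN)\,|B^+|\,\frac{(K+4J)^{d-1}\theta^{d-1}}{\omega_d},
\]
where $o(1)$ is deterministic and tends to $0$ with $\eps$. The $x$ for which $g^{-1}B\subset Q_L$ for every $U$ have volume $L^d-o(L^d)$. For each of them $g\xi$ has the law of $\xi_\eps$. Integrate (\ref{onecell}) over these $x$ and over $U$, take the infimum over $\NN$, and take expectations. The result follows from Lemma \ref{L-cell}, because $\ell\theta^{1-d}=\eps^{-\alpha}$. \qed

\medskip
For any cell $\Ex F_\CC(\xi_0)>0$, so taking $J$ large shows that the lower limit is positive. Taking $\CC=\CC_m$ and $J=m^{d+1}$ gives
\begin{equation}\label{lower}
\liminf_{\eps\to0}\eps^\alpha\,\underline\Psi_\xi(1+\eps)\ge\omega_d\limsup_{m\to\infty}\frac{\Ex F_{\CC_m}(\xi_0)}{|\CC_m|}.
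\end{equation}

\section{Upper bounds by tiling with cells}\label{sec-upper}
Call a pair of cities {\em near} if their distance is at most $R\ell$, and {\em far} otherwise. We state one lemma for each type of pair, deduce Theorem \ref{T3}, and then prove the lemmas. {\em Normalized length} means the upper limit, as $L\to\infty$, of mean length divided by $L^d$.

\begin{Lemma}\label{L-near}
Fix $R\ge1$, $m$ and $\lambda>1$. There are networks of the given kind on $\xi\cap Q_L$ that give stretch at most $1+\lambda\eps$ to all near pairs and have normalized length at most
\[
\eps^{-\alpha}\Big(\omega_d\frac{\Ex F_{\CC_m}(\xi_0)}{|\CC_m|}+\frac{CR^{d+2}}m+o(1)\Big)\qquad\mbox{as }\eps\to0,
\]
where $C$ depends only on $d$.
\end{Lemma}

\begin{Lemma}\label{L-free}
For each $\delta>0$ there is $R$ such that, for small $\eps$, there are Steiner networks that give stretch at most $1+\eps$ to all far pairs and have normalized length at most $\delta\eps^{-\alpha}$.
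\end{Lemma}

\pf{Proof of Theorem \ref{T3}.}
Fix $\delta\in(0,1)$ and put $\lambda=1+\delta$. In the Steiner case take the union of the networks in the two lemmas.

In the graph case apply (G) with $\delta\eps$ in place of $\eps$ and $\delta^{1+\alpha}$ in place of $\delta$. For some $R=R(\delta)$ this gives a network with stretch at most $1+\delta\eps$ whose roads between far pairs have normalized length at most $\delta\eps^{-\alpha}$. Keep those roads, and replace all the others by the network of Lemma \ref{L-near}.

In both cases the stretch is at most $1+(1+3\delta)\eps$. Hence
\[
\limsup_{\eps\to0}\eps^\alpha\,\overline\Psi_\xi(1+\eps)\le(1+3\delta)^\alpha\Big(\omega_d\frac{\Ex F_{\CC_m}(\xi_0)}{|\CC_m|}+\frac{CR^{d+2}}m+\delta\Big)<\infty .
\]
Take the lower limit as $m\to\infty$, let $\delta\to0$, and compare with (\ref{lower}). \qed

\pf{Proof of Lemma \ref{L-near}.}
There is a list of $(1+o(1))\,\omega_d(K\theta)^{1-d}$ frames such that every line has velocity in $[-K/2,K/2]^{d-1}$ in at least one of them. To see this, cut the space of directions into patches of diameter of order $\theta^{1/2}$. Central projection maps each patch to a tangent plane with distortion $1+o(1)$, and there we tile by cubes of side $(1-o(1))K\theta$. Compose all these frames with one uniform random rotation. In each frame, tile space by a uniformly shifted grid of translates of $B$.

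For each tile whose preimage lies in $Q_L$ at distance at least $1$ from the boundary, build a nearly optimal network for the corresponding translate of the problem $F^{\eps,\lambda}_{\CC_m}$. Since $\ell\theta\to0$, its routes stay in $Q_L$. The configuration seen from a tile has the law of $\xi_\eps$. So each frame contributes normalized length $\ell\,\Ex F^{\eps,\lambda}_{\CC_m}(\xi_\eps)/|B|$, and Lemma \ref{L-cell} gives the main term.

Join every near pair not yet served by a direct road. Pairs within a bounded distance of $\partial Q_L$ contribute $o(L^d)$. Any other near pair has, in some frame, duration at most $R$ and velocity in the cube. The tiling of that frame separates it with probability at most $R/a+(d-1)RK/b=dR/m$. By (\ref{mu}), direct roads for {\em all} near pairs would have normalized length at most $C(R\ell)^{d+1}$. Multiplying these two bounds gives the second term. \qed

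\pf{Proof of Lemma \ref{L-free}.}
Fix $h,M\ge1$. Choose at most $C(M\theta)^{1-d}$ frames such that every line has speed at most $M$ in one of them. In each frame put junctions at the points of $h\Ints\times(h/d)\Ints^{d-1}$. Every point of a layer $\{t=kh\}$ is within $h/4$ of a junction in that layer.

Join two junctions in consecutive layers whenever the speed of the pair is at most $M+1$. Join each city $(t,y)$ by an access road to the junction closest to $y$ in the layer with time in $[t+h,t+2h)$, and likewise in the layer with time in $(t-2h,t-h]$. Access roads have speed at most $1/4$. Keep only the roads within a suitable bounded distance of $Q_L$. For small $\eps$ the length of each road is at most $2\ell$ times its duration. So the normalized length, summed over the frames, is at most
\[
C(M\theta)^{1-d}\,\ell\,\big(M^{d-1}h^{1-d}+h\big)=C\eps^{-\alpha}\big(h^{1-d}+hM^{1-d}\big),
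\]
with $C$ depending only on $d$. Choose $h$, and then $M$, to make this at most $\delta\eps^{-\alpha}$.

In some frame a far pair has velocity $v$ with $|v|\le M$ and duration $T\ge R/2$. Use the forward access road of the first city and the backward access road of the second. The segment between the two junctions so reached has velocity within $(4M+1)h/(T-4h)$ of $v$, which is at most $1/2$ for large $R$. Round its crossing of each layer to the closest junction. The resulting steps have velocities within $1$ of $v$, so they are roads of the network. Over the whole route
\[
\int|\dot\gamma-v|^2\le T+4h(M+1)^2\le2T
\]
for large $R$, and (\ref{hess}) applies. \qed

\section{Disordered configurations}\label{sec-disorder}
The two propositions of this section, with Theorem \ref{T3}, prove parts (a) and (b) of Theorem \ref{T1}. Their proofs use classical methods for Poisson approximation.

\begin{Proposition}
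For each process in Theorem \ref{T1}(a) or (b), $\xi_\eps$ converges in distribution to the rate-$1$ Poisson process.
\end{Proposition}

\pf{Proof.}
Suppose first that (\ref{decor}) holds. The preimage under a frame of a bounded Borel set $S$ has volume $|S|$ and lies in a tube of radius $O(\ell\theta)\to0$. By (\ref{decor}), for $k\ge2$ the integral of $u_k$ over $k$ points of this preimage tends to $0$, uniformly in $U$. So the factorial moments of $\xi_\eps(S)$ tend to those of the Poisson$(|S|)$ distribution. This holds for every $S$, which implies convergence of the processes.

Now let $\xi$ be obtained from a standard process $\chi$ by displacements with density $f$. Independent marking preserves ergodicity, and Jensen's inequality gives $\Ex\,\xi(S)^2\le|S|+\Ex\,\chi(S)^2$, so $\xi$ is standard. Let $u:\Reals^d\to[0,1]$ be continuous with compact support. Given $\chi$ and $U$, the mean of $\prod_{p\in\xi_\eps}(1-u(p))$ is
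\[
\prod_{x\in\chi}(1-\pi_x),\qquad \pi_x=\int u(A_\eps Uz)f(z-x)\,dz .
\]
We must show that this tends to $\exp(-\int u)$ in probability. The integrand is supported in a tube of vanishing radius and $f$ is integrable, so $\sup_x\pi_x\to0$. Also
\[
\sum_x\pi_x=\int u(A_\eps Uz)Y(z)\,dz,\qquad Y(z)=\sum_{x\in\chi}f(z-x),
\]
where $Y$ is a stationary ergodic field with mean $1$. So it suffices to show that, for every integrable stationary ergodic field $Y$, the last integral tends in $L^1$ to $\Ex Y(0)\int u$.

By truncation we may take $Y$ bounded. Let $\nu$ be the spectral measure of $Y-\Ex Y(0)$. It is finite, and by ergodicity it has no atom at $0$. The variance of the integral is
\[
\Ex\int|\hat u(A_\eps^{-1}Uk)|^2\,\nu(dk).
\]
For $k\ne0$ the first coordinate of $A_\eps^{-1}Uk$ is $\ell(Uk)_1$, whose modulus tends to infinity almost surely. The variance tends to $0$ by the Riemann--Lebesgue lemma and dominated convergence. \qed

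\begin{Proposition}\label{P-G}
Each process in Theorem \ref{T1}(a) satisfies (G).
\end{Proposition}

\pf{Proof.}
For $p,q\in Q_L$ at distance $r\ell$, with $r>R$, let $S_{pq}$ be the set of points of $Q_L$ within distance $\ell\theta$ of the middle third of $pq$. Packing balls along that middle third shows that $|S_{pq}|\ge cr$. Join all near pairs, and join a far pair if $S_{pq}$ contains no city.

If a far pair is not joined, replace it by the pairs $pz$ and $zq$, for a city $z\in S_{pq}$, and continue recursively. Both new distances are at most $\frac34r\ell$, and their sum is at most $(1+C\eps r^{-2})r\ell$. Along each branch of the recursion the values of $r$ exceed $R$ and decrease geometrically. So the stretch is at most $\exp(C\eps R^{-2})\le1+\eps$, for large $R$.

Let $e(p,q)$ be the density of pairs of cities for which $S=S_{pq}$ is empty. We claim that $e(p,q)\le C_j|S|^{-j}$ for every $j$. Taking $j=d+2$ then bounds the normalized length of the long roads by $C\ell^{d+1}\int_R^\infty r^{-2}\,dr$, which proves (G).

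Under (\ref{decor}), bound the indicator of emptiness by $(\xi(S)-|S|)^{2j}/|S|^{2j}$. Expand the joint moment of the two cities and the $2j$ centered factors as a sum, over partitions, of products of cumulants. By (\ref{decor}), a block containing $p$ or $q$ contributes $O(1)$. Any other block contributes $0$ if it is a singleton and $O(|S|)$ otherwise. So the joint moment is $O(|S|^j)$, as required.

For a lattice with Gaussian displacements, condition on the shift. The cities are then independent. The sum of their densities is bounded above, and it stays bounded below by a positive constant when any two cities are omitted. Hence $e(p,q)\le Ce^{-c|S|}$. \qed

\section{Lattices}\label{sec-lattice}
A {\em Haar lattice} is a random lattice whose law is the $SL_d(\Reals)$-invariant probability measure. We quote two facts.
\begin{itemize}
\item For every lattice $\Lambda$, the lattice $A_\eps U\Lambda$ converges in distribution to a Haar lattice as $\eps\to0$ (\cite{EM}; see also \cite[section 5]{MS}).
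\item For a Haar lattice $\LL$ and measurable $f\ge0$, we have $\Ex\sum_{x\in\LL\setminus\{0\}}f(x)=\int f$ (Siegel \cite{Siegel}).
\end{itemize}
By the first fact, $\xi_\eps$ converges to a uniformly shifted Haar lattice, whichever lattice we start from. By the second, this limit has Lebesgue second factorial moment measure. So Theorem \ref{T3} proves Theorem \ref{T1}(c) for Steiner networks. For graph networks it remains to prove the following.

\begin{Proposition}\label{P-latG}
Every lattice $\Lambda$ satisfies (G).
\end{Proposition}

The construction of Proposition \ref{P-G} is too expensive here, because a lattice has many long empty corridors. But a frame that sees a long corridor also sees a very short lattice vector. Steps along that vector allow many pairs to share one long road.

In this section constants may depend on $\Lambda$. For a frame, put $\LL=A_\eps U\Lambda$. Let $r\ge1$ be the last successive minimum of $\LL$. Let $e$ be a shortest nonzero vector of $\LL$, signed to have nonnegative time coordinate. Put $\rho=|e|$, and let $\tau\ell$ be the length of the corresponding vector of $\Lambda$. By the definition of $A_\eps$ and Minkowski's second theorem,
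\begin{equation}\label{mink}
\tau\le\rho\le Cr^{-1/(d-1)}.
\end{equation}

\begin{Lemma}\label{L-cusp}
For uniform $U$,
\[
\Ex\Big[r^d\log r\,\min(r,\rho^2/\tau);\ r\ge r_0\Big]\to0\qquad\mbox{as }r_0\to\infty,
\]
uniformly in small $\eps$.
\end{Lemma}

\pf{Proof of Proposition \ref{P-latG}.}
We select a finite set of vectors of $\Lambda$ and build all their translates as roads. The length per unit volume is at most the sum of the lengths of the selected vectors.

Choose at most $C\theta^{1-d}$ frames such that every nonzero vector has positive duration and speed at most $1/10$ in one of them. Compose them all with one uniform rotation, and consider one frame. Call a vector of $\LL$ {\em basic} if it has speed at most $1/5$ and duration in $(0,C_1r]$. The covering radius of $\LL$ is at most $dr/2$. So, for large $C_1$, every vector of $\LL$ with positive duration and speed at most $1/10$ is a sum of basic vectors. Indeed, if it is not itself basic, cut it into equal pieces with duration between $C_1r/4$ and $C_1r/2$, and round the cut points to $\LL$.

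A step $(t,y)$ with $t\ge0$ has original length $\sigma\ell$, where $\sigma=(t^2+\eps|y|^2)^{1/2}$. Call $(\sigma-t)/\eps$ its {\em waste}. Then
\begin{equation}\label{waste}
\mbox{waste}\le|y|^2/\sigma .
\end{equation}
It suffices to write each basic vector as a sum of selected steps whose total waste is at most its duration. Concatenating these gives routes with stretch at most $1+\eps$.

If $r<r_0$, select every basic vector. If $r\ge r_0$, select those with duration less than $1$. By (\ref{waste}) each of these serves as its own route. Their original lengths are at most $R\ell$, where $R=2C_1r_0$.

It remains to treat, when $r\ge r_0$, the basic vectors with duration in $[t,2t)$, for each power of two $t\in[1,C_1r]$. Put
\[
k=\Big\lceil\frac{t\tau}{10\rho^2}\Big\rceil .
\]
Extend $e$ to a basis of $\LL$. Select the vectors of $\LL$ of norm at most $3t$ whose $e$-coordinate is divisible by $k$. Each basic vector in question can be written as $x+je$, where $0\le j<k$ and the $e$-coordinate of $x$ is divisible by $k$. By (\ref{mink}), $|je|\le t/10$. So $x$ has duration between $0.9t$ and $2t$, has lateral part at most $t/2$, and is selected. By (\ref{waste}) the total waste is at most
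\[
\frac{(t/2)^2}{0.9t}+j\,\frac{\rho^2}{\tau}\le t .
\]

The vectors $x+je$, with $x$ selected at this scale and $0\le j<k$, are distinct and have norm at most $4C_1r$. There are at most $Cr^d$ such points in $\LL$. So the vectors selected at this scale have total original length at most $C\ell r^dt/k\le C\ell r^d\min(r,\rho^2/\tau)$. Sum over the $O(\log r)$ scales and over the frames. By Lemma \ref{L-cusp} the mean of the total is at most $\delta\eps^{-\alpha}$ when $r_0$ is large. Fix a rotation for which the total does not exceed its mean.

Finally we restrict to $Q_L$. Let $D$ be the length of the longest selected vector. Add a graph network with stretch $1+\eps$ on the cities of $Q_L$ within distance $D$ of the boundary. For fixed $\eps$ its length can be kept within a constant factor of that of their minimum spanning tree \cite{NS}, which is $o(L^d)$. If a route leaves $Q_L$, use this network between the city just before its first exit and the city just after its last return. The stretch is then at most $(1+\eps)^2$, and replacing $\eps$ by $\eps/3$ gives (G). \qed

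\pf{Proof of Lemma \ref{L-cusp}.}
We begin with a count. Let $\Lambda^*$ be the dual lattice. The number of pairs of primitive vectors $x\in\Lambda$, $w\in\Lambda^*$ with
\begin{equation}\label{count}
x\cdot w=0,\quad|x|\le X,\quad|w|\le W\qquad\mbox{is at most }C(XW)^{d-1}.
\end{equation}
By a linear change of variables we may take $\Lambda=\Ints^d$, and by symmetry $W\le X$. The lattice $w^\perp\cap\Ints^d$ has covolume $|w|$ and contains $d-1$ independent vectors of length at most $|w|$. So it has at most $CX^{d-1}/|w|$ points of norm at most $X$. Summing over $w$ proves (\ref{count}).

Next we bound the probability that $r,\rho,\tau$ lie within a factor $2$ of given powers of two, which we denote by the same letters. Let $n$ be the time axis of the frame, a uniform unit vector. The vector $e$ comes from a primitive $x\in\Lambda$ with
\[
|x|\asymp\tau\ell,\qquad\mathrm{dist}(n,\Reals x)\le C\rho\theta/\tau .
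\]
By the transference theorem \cite{Cassels}, the shortest nonzero vector of the dual of $\LL$ has norm at most $C/r$. It comes from a primitive $w\in\Lambda^*$ with
\[
|w|\le\frac C{r\ell\theta},\qquad|w\cdot n|\le\frac C{r\ell}.
\]
The integer $x\cdot w$ has modulus at most $C\rho/r$, so it is $0$ when $r_0$ is large. For given orthogonal $x$ and $w$, the two conditions on $n$ hold with probability at most $C(\rho\theta/\tau)^{d-2}/(r\ell|w|)$. Sum over dyadic ranges $|w|\asymp W$, using (\ref{count}). The probability we want is at most
\[
C\,\frac{\tau\rho^{d-2}}r\sum_W(\ell\theta W)^{d-2}\le C\tau\rho^{d-2}r^{1-d}.
\]
For $d\ge3$ the sum is geometric. For $d=2$ it has boundedly many terms, because orthogonal primitive vectors satisfy $|w|\asymp|x|$.

The expectation in the lemma is therefore at most
\[
C\sum_{r,\rho,\tau}r\log r\ \rho^{d-2}\min(r\tau,\rho^2),
\]
summed over powers of two that satisfy $r\ge r_0/2$ and, up to constants, (\ref{mink}). The sum of the minimum over $\tau$ is at most $C\rho^2\log(r/\rho)$. Summing next over $\rho$ leaves $C\sum_r r^{-1/(d-1)}\log^2r$, which is the tail of a convergent series. \qed

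\section{The constants for graph networks}\label{sec-const}

\subsection{Lower bounds from forced roads}
Every trip from $(0,0)$ to $(T,0)$ lies in the ellipsoid $\{|y|^2\le2t(T-t)\}$. Its volume is $V=\beta T^d$, where $\beta=2^{-(d+1)/2}\kappa_d$. If it contains no third city, the direct road is forced. Let $P(T)$ be the density of pairs of cities of $\xi_0$ at these two positions with an empty ellipsoid. Both of our limit processes are invariant under the shears $(t,y)\mapsto(t,y+vt)$, so the same density applies at every velocity. Counting the forced roads in $\CC_m$ and using Theorem \ref{T3},
\begin{equation}\label{forced}
c^\gr\ge\omega_d\int_0^\infty T^dP(T)\,dT=\frac{\omega_d}{d}\,\beta^{-1-1/d}\int_0^\infty V^{1/d}P\,dV .
\end{equation}
For the Poisson process $P=e^{-V}$, and the right side equals $c^*_d$. The lattice bound in Theorem \ref{T2} follows from (\ref{forced}), Fatou's lemma and the next result. The reason for the factor $2$ is that lattice points in the ellipsoid come in pairs, symmetric about its center.

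\begin{Lemma}
For the shifted Haar lattice and fixed $V$, $\ \liminf_{d\to\infty}P\ge e^{-V/2}$.
\end{Lemma}

\pf{Proof.}
We use the decomposition of Haar measure on which Siegel's formula rests \cite{Siegel}. Primitive vectors have density $1/\zeta(d)$, which tends to $1$. Given that $(T,0)$ is a primitive vector, the lattice is
\[
\{(t,y):\ y\in\LL',\ t/T\equiv\chi(y)\bmod1\}.
\]
Here $\LL'$ is a Haar lattice in $\Reals^{d-1}$, scaled to have covolume $1/T$, and $\chi:\LL'\to\Reals/\Ints$ is a uniform random homomorphism. We also use Rogers' formula \cite{Rogers}: for $d-1\ge3$, the mean of $\sum f(y,y')$ over linearly independent pairs in $\LL'$ is $T^2\iint f$.

For $y\ne0$, the ellipsoid contains a lattice point with lateral coordinate $y$ exactly when $|y|\le T/\sqrt2$ and $\chi(y)$ lies in the interval with center $1/2$ and length
\[
q(y)=(1-2|y|^2/T^2)^{1/2}.
\]
The events for $y$ and $-y$ coincide. Let $\mathcal Y$ contain one of $\pm y$ for each nonzero $y\in\LL'$ in the ball of radius $T/\sqrt2$, and put $S=\sum_{\mathcal Y}q(y)$. Siegel's formula gives
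\[
\Ex|\mathcal Y|=O(d^{1/2}),\qquad\Ex S=V/2,\qquad\Ex\sum_{\mathcal Y}q(y)^2=O(d^{-1/2}).
\]

Fix an odd $k$. With probability $1-o(1)$, the ball of half the radius contains no nonzero point of $\LL'$, so no two members of $\mathcal Y$ are parallel. Two independent uniform directions have $|\cos|\ge1/k$ with probability exponentially small in $d$. So by Rogers' formula, with probability $1-o(1)$ no two members of $\mathcal Y$ make such an angle. On these events any $k$ members of $\mathcal Y$ are linearly independent, because their normalized Gram matrix is diagonally dominant. The values $\chi(y)$, $y\in\mathcal Y$, are then $k$-wise independent and uniform. By the Bonferroni inequalities, the conditional probability of an empty ellipsoid is at least
\[
\prod_{\mathcal Y}(1-q(y))-\min\Big(1,\frac{S^{k+1}}{(k+1)!}\Big).
\]
The product is at least $e^{-S}-\sum q(y)^2$, and $\Ex e^{-S}\ge e^{-V/2}$. By Markov's inequality the mean of the last term tends to $0$ as $k\to\infty$, uniformly in $d$. \qed

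\subsection{A matching construction in high dimension}
To finish the proof of Theorem \ref{T2} we show that $c^\gr_\Poi\le(1+o(1))c^*_d$. Measure distances in units of $\ell\beta^{-1/d}$. Define
\[
h(r)=\begin{cases}r,&r\le0.9,\\0,&0.9<r\le1.2,\\0.1,&r>1.2,\end{cases}
\qquad\qquad g(r)=r+\eps(r-h(r)).
\]
Join cities $p,q$ unless some city $z$, closer to each of them than they are to one another, satisfies
\[
g(|p-z|)+g(|z-q|)\le g(|p-q|).
\]
By induction on distance, every pair at distance $r$ has a route of length at most $g(r)\le(1+\eps)r$.

Suppose $|p-q|=r$ and $z$ projects to position $t$ on $pq$. To first order in $\eps$, the inequality allows a detour of $\eps\sigma$, where $\sigma=h(t)+h(r-t)-h(r)$. So as $\eps\to0$ the mean number of such $z$ is at least $V(r)-o(1)$, where
\[
V(r)=\frac1{I_d}\int_0^r\Big(\frac{4\sigma_+t(r-t)}r\Big)^{(d-1)/2}dt,\qquad I_d=\int_0^1(4u(1-u))^{(d-1)/2}du\le1 .
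\]
(The normalization is fixed by the case $\sigma=r$, which is the whole ellipsoid and gives $r^d$.) For large $r$, the allowed region includes the set $S_{pq}$ of Proposition \ref{P-G}. So the pair is joined with probability at most $e^{-cr}$, uniformly in small $\eps$ and large $L$. Dominated convergence gives
\begin{equation}\label{ratio}
\frac{c^\gr_\Poi}{c^*_d}\le\frac{d}{\Gamma(1+1/d)}\int_0^\infty r^de^{-V(r)}\,dr .
\end{equation}

Now let $d\to\infty$. The range $r\le0.9$ contributes $o(1)$. For $0.9<r\le1.2$ we have $\sigma=r$ whenever $r/4\le t\le3r/4$. Hence $V(r)\ge(1-o(1))r^d$, and this range contributes at most $1+o(1)$. For $r>1.2$, the quantity $4\sigma t(r-t)/r$ is at least $1.18$ in each of these cases:
\begin{itemize}
\item $r\le1.7$ and $|t-r/2|\le0.05$, where $\sigma=r-0.1$;
\item $r>1.7$ and $0.8\le t\le0.9$, where $\sigma\ge0.7$;
\item $r\ge20$ and $r/3\le t\le2r/3$, where $\sigma=0.1$.
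\end{itemize}
So $V(r)\ge M_dr$ for $r>1.2$, with $M_d=1.18^{(d-1)/2}/200$. This range contributes $O(d\cdot d!\,M_d^{-d-1})=o(1)$ to (\ref{ratio}), and Theorem \ref{T2} is proved.

\section{The square lattice network is not optimal}\label{sec-conj}
Conjecture 8.1 of \cite{AL} asserts that a Steiner network on $\Ints^2$ with stretch at most $\sqrt2$ has length at least $2$ per city, the value attained by the usual lattice. Splitting each crossroads into two junctions improves both numbers at once.

\begin{Proposition}
There is a periodic Steiner network on $\Ints^2$ with stretch less than $1.39$ and length per city less than $1.89$.
\end{Proposition}

\pf{Proof.}
Give city $(i,j)$ two junctions, at $(i,j)\pm\frac16(1,(-1)^j)$, joined through the city by a road of length $\sqrt2/3$. Join the right junction of $(i,j)$ to the left junction of $(i+1,j)$; this road has length $\sqrt5/3$. Join the upper junction of $(i,j)$ to the lower junction of $(i,j+1)$; this road has length $2/3$. With $a=(\sqrt2+\sqrt5)/3$, the length per city is $a+2/3=1.883\ldots$.

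Cities at distance $1$ have a route of length at most $a$. The orientations alternate between rows, so for diagonal neighbors one of the two intermediate cities can be passed using only one of its junctions. This gives a route of length $a+2/3$. Now take a displacement whose coordinates have absolute values $x\ge y$. Using $y$ diagonal moves and $x-y$ unit moves gives a route of length at most $ax+\frac23y$. By the Cauchy--Schwarz inequality the stretch is at most $(a^2+4/9)^{1/2}=1.387\ldots$. \qed

\end{document}
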